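# The Limits of Induction and Infinite Descent in Transitive Closure Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transitive closure logic provides explicit induction and cyclic proofs in a single language. We show that both methods fail on an elementary fact about finite paths, whatever auxiliary inductive definitions are introduced. The fact is the handshake lemma on the $d$-dimensional grid spanned by a path. It is provable by explicit induction for $d\le2$, and for every $d$ once a pairing function is available. Without pairing, the case $d=3$ has no cyclic proof, no proof by fixed-point induction, and no infinitary proof with finitely many variables. If we also admit all generalized quantifiers and all valid axiom schemata of arity at most $r$, then the case $d\ge3$ becomes provable exactly when $r\ge d-1$. The method also gives a $2^{\Omega(n)}$ lower bound for $\mathrm{Sym}(n)$-symmetric refutations in cutting planes with unrestricted extension, on formulas that have polynomial-size Extended Frege refutations.

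## 1 Introduction

An inductive proof usually requires something to be invented: an invariant, a lemma, or a new inductively defined notion. *Transitive closure* (TC) logic has been proposed as a small language in which such notions are always at hand [3]. Cohen and Rowe [9] study three proof systems for it. The first uses explicit induction. The second uses infinite descent, and is complete but not effective. The third is the effective restriction of the second to *cyclic* proofs. They also add a pairing function, in order to encode closures of relations on tuples.

Much work compares explicit induction with cyclic proof. For Martin-Löf's inductive definitions [6], the two agree in the presence of arithmetic [5,26] and differ in general [4]; see [17] for a recent abstract translation. A more basic question is how much inductive reasoning these systems capture at all. By Gödel's theorem they are incomplete. One might still hope that every elementary fact about finite paths becomes provable once the right auxiliary definitions are supplied. This is what happens to the separating example of [4], which has an explicit induction proof as soon as $\le$ is defined.

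We show that this hope fails. We give sequents $H_d$, each consisting of universal first-order axioms and a single reachability hypothesis. They say that a subgraph of the $d$-dimensional grid spanned by a path cannot have a given corner as its only vertex of odd degree. We prove the following.

- $H_3$ has no cyclic or explicit induction proof, with any closure operators, Martin-Löf definitions or least fixed points as auxiliary notions. It remains unprovable in a non-effective system with an $\omega$-rule and non-regular infinite descent, provided the number of variables is bounded (Theorem 1).
- No finite set of valid axiom schemata proves all the $H_d$. For $d\ge3$, the least arity of quantifiers and schemata that suffices for $H_d$ is exactly $d-1$ (Theorem 2).
- With pairing, every $H_d$ has an explicit induction proof (Theorem 3). Pairing therefore does more than encode tuples: it lets a proof choose a path and refer to it later.
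- Symmetric refutations in extended cutting planes can require size $2^{\Omega(n)}$ (Theorem 4). Without the symmetry requirement this system simulates Extended Frege.

Our method draws on several earlier ideas. Monk [24] and Hirsch, Hodkinson and Maddux [20] use non-standard semantics to bound provability with finitely many variables. Their first-order examples depend on the number of variables and become provable when it is increased. Hiding a parity defect behind local symmetries is due to Cai, Fürer and Immerman [7], and Hella [18] uses it against quantifiers of bounded arity. Those results concern definability. Homological obstructions to amalgamation are familiar in model theory [15]. Hetzl and Vierling [19] prove elementary unprovability results for a restricted form of cyclic reasoning.

The new ingredient here is a semantics that is sound for arbitrary cuts and for infinite descent. It requires that different routes for moving the defect give the same truth values. This holds when the region in which the defect moves has no first homology, which first happens in dimension three.

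Section 2 recalls TC logic and defines the sequents $H_d$. Section 3 defines a family of proof systems containing those mentioned above. Section 4 proves the unprovability theorem, and Section 5 the matching positive results. Section 6 treats propositional proofs, and Section 7 concludes.

## 2 Transitive Closure Logic and the Handshake Sequents

Signatures consist of equality, constants and relation symbols, except where pairing is mentioned. TC logic extends first-order logic by formulas $(RTC_{x,y}\,\varphi)(s,t)$, which say that a possibly empty sequence of $\varphi$-steps leads from $s$ to $t$. We write $R^*$ for the closure of a definable relation $R$. The operator $RTC^n$ is the analogue for $n$-tuples.

The system $\mathsf{RTC}_G$ extends the classical sequent calculus by rules stating that $R^*(s,\cdot)$ is the least definable set that contains $s$ and is closed under $R$. It is complete for Henkin structures [8], in which $R^*$ has this property. We may therefore establish provability by any first-order argument that uses only this property. The system $\langle\mathsf{RTC}\rangle_G$ adds an injective binary function $\langle\cdot,\cdot\rangle$ and a constant $\mathit{nil}$ outside its range. The infinitary system of [9] is $\mathsf{RTC}^\omega_G$, and its cyclic subsystem is $\mathsf{CRTC}^\omega_G$.

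We identify truth values with elements of $\mathbb F_2$, and write $[\varphi]$ for the value of $\varphi$. An equation between finite sums of truth values abbreviates a Boolean formula. We write $\bar a$ for $(a,\dots,a)$, and $\bar x[i:=y]$ for $\bar x$ with its $i$th entry replaced by $y$.

**Definition 1 (Handshake Sequents).** Take constants $a,b$, a binary symbol $E$, and $d$-ary symbols $F_1,\dots,F_d$. The sequent $H_d$ has empty succedent and the following antecedent.

$$a\ne b\ \wedge\ \forall x.\,\neg E(x,a) \tag{H1}$$

$$\forall\bar x.\ \bigwedge_i\big((x_i=a\vee x_i=b)\to\neg F_i(\bar x)\big) \tag{H2}$$

$$\forall\bar x,\bar y.\ \Big(\bigwedge_i E(x_i,y_i)\Big)\to\sum_i\big(F_i(\bar x)+F_i(\bar x[i:=y_i])\big)=[\bar x=\bar a] \tag{H3}$$

$$E^*(a,b) \tag{H4}$$

**Proposition 1.** *Every $H_d$ is valid in the standard semantics.*

*Proof.* Suppose the antecedent holds, and choose an $E$-path $a=z_0,\dots,z_m=b$. By (H1), $m\ge1$ and $z_j\ne a$ for $j>0$. Sum (H3) over all $p\in\{0,\dots,m-1\}^d$, with $x_i=z_{p_i}$ and $y_i=z_{p_i+1}$. The left side telescopes to $0$ by (H2), and the right side is $1$. ∎

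## 3 Proof Systems of Finite Width

To treat all the systems at once, we work in an infinitary language in which inductive definitions are abbreviations.

### 3.1 The Language

A *quantifier of arity at most $r$* is an isomorphism-closed class $Q$ of structures $(D,R_1,\dots,R_l)$, where the $R_i$ have fixed arities at most $r$. The formula $Q(\bar x_i.\varphi_i)_{i\le l}$ says that the relations defined by the $\varphi_i$ form a structure in $Q$. For example, $\exists$ and all cardinality quantifiers have arity one.

**Definition 2 (The Language $\mathcal L_r$).** Let $r\ge1$. Formulas are built from atoms by negation, by quantifiers of arity at most $r$, and by countable indexed disjunctions with finitely many free variables in total. The symbols $\wedge,\to,\forall$ are abbreviations. The *width* of a formula is the supremum of the numbers of free variables of its subformulas.

An *inductive definition* is a finite set of productions

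$$P(\bar t)\leftarrow\psi\wedge P^1(\bar u_1)\wedge\dots\wedge P^l(\bar u_l),$$

where $\psi$ is any $\mathcal L_r$-formula. The free variables of a production are divided into local variables $\bar y$ and parameters. Put $P_0=\bot$, and let $P_{j+1}(\bar x)$ be the disjunction, over the productions for $P$, of

$$\exists\bar y.\ \bar x=\bar t\wedge\psi\wedge P^1_j(\bar u_1)\wedge\dots\wedge P^l_j(\bar u_l).$$

The *inductive formula* $P(\bar s)$ is $\bigvee_{j\in\mathbb N}P_j(\bar s)$. In particular, $RTC^n$ is given by the productions $P(\bar x,\bar x)\leftarrow\top$ and $P(\bar x,\bar y)\leftarrow\varphi(\bar z,\bar y)\wedge P(\bar x,\bar z)$.

We also allow general least fixed points. Suppose a predicate letter $X$ occurs in $\varphi(\bar x)$ only under $\bigvee$, $\exists$ and an even number of negations. Put $\varphi^0=\bot$, $\varphi^{j+1}=\varphi[\varphi^j/X]$ and $\mu\varphi=\bigvee_j\varphi^j$. On finite structures this is the least fixed point. As usual, finite nestings of these constructions have finite width (cf. [22]).

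### 3.2 The Proof Rules

**Definition 3 (The System $\mathsf S_r$).** Sequents are pairs of finite sets of $\mathcal L_r$-formulas. The axioms and rules are as follows.

1. The classical rules: identity, weakening, cut, substitution, $\Rightarrow t=t$, and the left and right rules for $\neg$, $\bigvee$ and $\exists$. The left rule for $\bigvee$ has one premise for each disjunct. The left rule for $s=t$ exchanges occurrences of $s$ and $t$ anywhere in the sequent.
2. For each production, the axiom $\psi,P^1(\bar u_1),\dots,P^l(\bar u_l)\Rightarrow P(\bar t)$.
3. The *case rule*, with conclusion $\Gamma,P(\bar s)\Rightarrow\Delta$. For each production for $P$, taken with fresh local variables, it has the premise
$$\Gamma,\ \bar s=\bar t,\ \psi,\ P^1(\bar u_1),\dots,P^l(\bar u_l)\Rightarrow\Delta.$$
4. The *fixed-point axioms* $\varphi[\mu\varphi/X]\Rightarrow\mu\varphi$ and $\forall\bar x.(\varphi[\psi/X]\to\psi),\ \mu\varphi\Rightarrow\psi$.
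5. The *schema axioms* $\Rightarrow\Theta[\bar\psi/\bar X]$. Here $\Theta$ is any $\mathcal L_r$-sentence that is true in all finite structures and uses only equality and predicate letters $\bar X$ of arity at most $r$. The $\bar\psi$ are any formulas, with finitely many parameters in total.

**Definition 4 (Traces and Proofs).** A *trace pair* $(\tau,\tau')$ consists of inductive formulas in the antecedents of a conclusion and a premise. For the substitution and equality rules, $\tau$ and $\tau'$ must correspond under the substitution or exchange. For the other rules, either $\tau=\tau'$, or $\tau$ is principal in a case rule and $\tau'$ is one of the $P^i(\bar u_i)$. In the last case the pair *progresses*.

A *proof* is a possibly non-well-founded derivation tree in which every infinite branch has a tail followed by a chain of trace pairs that progresses infinitely often. It has *finite width* if a single integer bounds the number of free variables in each sequent and the width of every formula used, including the $\varphi$ and $\Theta$ of items 4 and 5.

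**Remark 1.** Each of the following gives an $\mathsf S_1$-proof of finite width when its abbreviations are expanded:

- a cyclic proof in TC logic, with operators $RTC^n$ of any arities;
- an $\mathsf{RTC}^\omega_G$ proof using only finitely many variables, free or bound;
- a cyclic proof in $\mathsf{CLKID}^\omega$ [6], with any auxiliary productions;
- a finite proof in least fixed point logic, with the closure axiom and Park induction.

Indeed, their rules are instances of items 1–4. The unfolding rule of [9] is the case rule followed by equality rules, which preserve traces. Explicit induction is covered because cycles simulate it [6,9]. Uninterpreted function symbols in an auxiliary production can be removed by replacing every term headed by one with $a$.

## 4 A Local Semantics for the Proof Systems

In this section we prove that $H_d$ has no proof of finite width in $\mathsf S_{d-2}$. Fix $d\ge3$ and $k\ge2d$, and put

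$$r=d-2,\qquad m=2k+4d+1,\qquad I=\{1,\dots,m-1\}.$$

All formulas in this section belong to $\mathcal L_r$ and have width at most $k$. A set $S\subseteq I$ is *small* if $|S|\le2k+d$. In that case $|I\setminus S|\ge3d$.

### 4.1 States

Let $\mathsf P$ be the path with vertices $0,\dots,m-1$. A cell of the grid $\mathsf P^d$ is a $d$-tuple of vertices and edges of $\mathsf P$. We call its vertex entries its *coordinates*, so a cell of dimension $q$ has $d-q$ coordinates. Let $(C_\bullet,\partial)$ be the chain complex of the grid over $\mathbb F_2$, and let $o=(0,\dots,0)$.

A cell is *$S$-hidden* if one of its coordinates lies in $I\setminus S$, and a chain is $S$-hidden if all its cells are. These chains form a subcomplex $K^S$. Put $C^S=C/K^S$. We write $f|S$ for the image in $C^S$ of a chain $f$ from $C$, or from $C^T$ with $T\supseteq S$.

**Lemma 1.** *For small $S$, the complex $K^S$ is connected and has trivial first homology.*

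*Proof.* The complex $C^S$ is the $d$th tensor power of the two-term complex

$$C_1(\mathsf P)\longrightarrow C_0(\mathsf P)/\mathrm{span}(I\setminus S).$$

This map is onto, since $\mathsf P$ is connected and $I\setminus S\ne\emptyset$. By the Künneth formula, $C^S$ has homology only in degree $d\ge3$. The long exact sequence now shows that $K^S$ and $C$ have the same homology in degrees $0$ and $1$. The grid is contractible, so the claim follows. ∎

**Definition 5 (States and Lifts).** Let $S$ be small. A *state on $S$* is an $f\in C_1^S$ with $\partial f=o$. A vertex is *$S$-generic* if its coordinates are $d$ distinct elements of $I\setminus S$. A *lift* of $f$ is a chain $\hat f\in C_1$ with $\hat f|S=f$ and $\partial\hat f=o+c$, where $c$ is $S$-generic. We call $c$ the *defect* of the lift.

States exist: restrict a path from $o$ to a generic vertex. Every state has a lift. Indeed, if $f_0\in C_1$ represents $f$, then $\partial f_0+o$ is a hidden $0$-chain of odd size. Since $K^S$ is connected, adding a hidden $1$-chain to $f_0$ turns it into any prescribed generic vertex.

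If $\hat f$ lifts $f$, $|R|<d$ and $S\cup R$ is small, then $\hat f|(S\cup R)$ is a state extending $f$, because the defect is still hidden.

**Lemma 2 (Moving the Defect).** *Let $S$ be small and let $c,c'$ be $S$-generic. There is a $\gamma\in C_1$ with $\partial\gamma=c+c'$ that is $(S\cup R)$-hidden for every $R$ with $|R|\le r$.*

*Proof.* Choose an $S$-generic $c''$ that uses none of the coordinates of $c$ or $c'$. Join each of $c,c'$ to $c''$ by $d$ straight segments, changing one entry at a time. Every edge used has $d-1$ distinct coordinates in $I\setminus S$, and at least one of them is outside $R$. ∎

### 4.2 The Structure of a State

For $j\in I$, let $L_j$ be the $\mathbb F_2$-vector space with one basis element $(\sigma,i)$ for each square $\sigma$ and axis $i$ such that the $i$th entry of $\sigma$ is the vertex $j$. Our universe is the finite disjoint union

$$U=\{a\}\sqcup L_1\sqcup\dots\sqcup L_{m-1}\sqcup\{b\}.$$

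Its parts have *levels* $0,1,\dots,m$. For a tuple or assignment $\bar u$, let $\lambda(\bar u)$ be the set of its levels that lie in $I$. Put $U_S=\{a,b\}\cup\bigcup_{j\in S}L_j$.

The group $G=\bigoplus_jL_j$ acts on $U$ by translating each $L_j$ and fixing $a,b$. Let $\pi:G\to C_2$ be the linear map $(\sigma,i)\mapsto\sigma$. Then $G$ acts on $1$-chains and on states by $gf=f+\partial\pi(g)$. A hidden square has a coordinate in $I\setminus S$. Hence every $S$-hidden $2$-chain is $\pi(g)$ for some $g$ that fixes $U_S$ pointwise.

**Definition 6 (Local Structures).** For a state $f$ on $S$, the structure $M_f$ has domain $U_S$. The relation $E$ joins every element to all elements of the next level. For a $d$-tuple $\bar u$ with levels $p=(p_1,\dots,p_d)$, put

$$\alpha(\bar u)=\sum_i\sum_\sigma u_i(\sigma,i)\,\sigma\ \in C_2 .$$

Here $u_i(\sigma,i)$ is the coefficient of $(\sigma,i)$ in $u_i$, taken as $0$ when undefined. The value $F_i(\bar u)$ is the coefficient in $f+\partial\alpha(\bar u)$ of the edge joining $p-\mathbf e_i$ to $p$. If the grid has no such edge, the value is $0$.

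The edge in question has all its coordinates in $S\cup\{0\}$, so its coefficient is well defined. Restricting a state corresponds to passing to a substructure.

**Lemma 3.** *Each $g\in G$ is an isomorphism from $M_f$ to $M_{gf}$. Each $M_f$ satisfies (H1)–(H3).*

*Proof.* If a square $\sigma$ has $p$ as a corner, then each of its coordinates is the corresponding $p_i$. So $\sigma$ has the same coefficient in $\pi(g)$ as in $\alpha(g\bar u)+\alpha(\bar u)$. Therefore $gf+\partial\alpha(g\bar u)$ and $f+\partial\alpha(\bar u)$ agree on all edges at $p$. This proves the first claim.

(H1) and (H2) are immediate. For (H3), changing $u_i$ changes $\alpha(\bar u)$ only on squares whose $i$th entry is a vertex. Such squares contain no edge in direction $i$. The left side of the equation in (H3) is therefore the sum of the coefficients of $f+\partial\alpha(\bar u)$ on the edges at $p$. This is the coefficient of $p$ in $\partial(f+\partial\alpha(\bar u))=o$, which is $[\bar u=\bar a]$. ∎

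### 4.3 Forcing

**Definition 7 (Forcing).** Let $f$ be a state on $S$, and let $v$ assign elements of $U_S$ to the free variables of $\varphi$. We define $f,v\Vdash\varphi$ by recursion. Atoms are evaluated in $M_f$, and negation and disjunction are classical.

For $\varphi=Q(\bar x_i.\varphi_i)_i$, let $S_0$ be $\lambda$ of the values of the free variables of $\varphi$, and choose a lift $\hat f$ of $f|S_0$. Then $f,v\Vdash\varphi$ if and only if $(U,(A_i)_i)\in Q$, where

$$A_i=\{\bar u:\ \hat f|(S_0\cup\lambda(\bar u)),\ v[\bar x_i:=\bar u]\Vdash\varphi_i\}.$$

**Lemma 4.** *Forcing does not depend on the choice of lifts, and it has the following properties.*

1. *It is unchanged when the state is restricted to a set containing the levels in $I$ of the free variables.*
2. *For $g\in G$, we have $f,v\Vdash\varphi$ iff $gf,gv\Vdash\varphi$.*
3. *For a substitution $\theta$, we have $f,v\Vdash\varphi\theta$ iff $f,v\circ\theta\Vdash\varphi$.*
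4. *If $|S|\le2k$, the quantifier clause may be evaluated with $S$ in place of $S_0$ and with any lift of $f$.*
5. *If $|S|\le2k$, then $f,v\Vdash\exists x.\varphi$ iff there are $u\in U$ and a state $f'$ on $S\cup\lambda(u)$ extending $f$ with $f',v[x:=u]\Vdash\varphi$.*

*Proof.* We prove independence of lifts together with 1–3 by induction on formulas. The atomic case is given by Lemma 3 and the remark preceding it. The Boolean cases are immediate.

Let $\hat f,\hat f'$ be lifts of $f|S_0$, with defects $c,c'$, and take $\gamma$ from Lemma 2. Then $\hat f+\hat f'+\gamma$ is an $S_0$-hidden cycle. By Lemma 1 it equals $\partial\pi(g)$ for some $g$ fixing $U_{S_0}$ pointwise. Thus $g\hat f=\hat f'+\gamma$, and so

$$(g\hat f)|(S_0\cup R)=\hat f'|(S_0\cup R)\qquad\text{whenever }|R|\le r .$$

By 2 for the formulas $\varphi_i$, the permutation $g$ maps the relations $A_i$ obtained from $\hat f$ onto those obtained from $\hat f'$. Since $Q$ is closed under isomorphism, the two lifts give the same result.

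For the quantified formula, 1 holds by definition and 3 follows from the induction hypothesis. Property 2 holds because $g$ maps lifts to lifts.

Property 4 follows from 1, since a lift of $f$ is also a lift of $f|S_0$. It gives the forward direction of 5. For the converse, apply 4 to a lift of $f'$, which is also a lift of $f$. ∎

**Lemma 5 (Schemata).** *Let $f$ be a state on $S$ with $|S|\le k$, and let $v$ take values in $U_S$. Then $f,v$ force every schema axiom $\Theta[\bar\psi/\bar X]$.*

*Proof.* For a lift $\hat f$ of $f$, let $N(\hat f)$ be the ordinary finite structure on $U$ that interprets $X_i$ as

$$\{\bar u:\ \hat f|(S\cup\lambda(\bar u)),\ v[\bar x_i:=\bar u]\Vdash\psi_i\}.$$

Let $\theta$ be a subformula of $\Theta$, let $w$ assign its free variables, and put $T=S\cup\lambda(w)$. We claim that for every lift $\hat f$ of $f$ with $T$-generic defect,

$$\hat f|T,\ v\cup w\Vdash\theta[\bar\psi/\bar X]\iff N(\hat f),w\models\theta .$$

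We use induction on $\theta$. The atomic and Boolean cases follow from Lemma 4(1,3).

Let $\theta=Q(\bar z_i.\theta_i)_i$. By Lemma 4(4), it suffices to compare the two evaluations of $\theta_i$ at each tuple $\bar u$. Put $T'=T\cup\lambda(\bar u)$. Apply Lemma 2 over $T$ to move the defect to a $T'$-generic vertex, and let $\hat f'=\hat f+\gamma$. This chain agrees with $\hat f$ on $T\cup R$ whenever $|R|\le r$. All letters and quantifiers have arity at most $r$, so

$$\hat f'|T'=\hat f|T'\qquad\text{and}\qquad N(\hat f')=N(\hat f).$$

The induction hypothesis for $\theta_i$ and $\hat f'$ gives the required equivalence. This proves the claim. The lemma is the case $\theta=\Theta$, since $N(\hat f)\models\Theta$. ∎

### 4.4 Soundness and Incompleteness

A *counter-state* for $\Gamma\Rightarrow\Delta$ is an assignment $v$ of its free variables together with a state on $\lambda(v)$ that forces all of $\Gamma$ and none of $\Delta$. The *degree* of a forced inductive formula $\bigvee_jP_j(\bar s)$ is the least $j$ for which $P_j(\bar s)$ is forced. The next lemma follows the usual soundness argument for infinite descent [6,9], with states in place of models.

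**Lemma 6 (Descending Counter-states).** *Consider an $\mathsf S_r$-proof of width at most $k-2$. No axiom in it has a counter-state. If the conclusion of a rule has a counter-state, then so does some premise. The latter can be chosen so that degrees do not increase along trace pairs, and decrease along progressing ones.*

*Proof.* We go through Definition 3. Variables and levels that disappear from a sequent are dropped using Lemma 4(1).

*Classical rules.* For the left rule for $\exists$, extend the state by Lemma 4(5). In the other rules, give any new free variable the value $a$. The right rule for $\exists$ is then handled by Lemma 4(5), and cut, weakening and the Boolean rules by the classical clauses of forcing. Substitution and equality are handled by Lemma 4(3); two spare variables mark the exchanged occurrences. Degrees are unchanged in all these cases, by Lemma 4(1,3).

*Productions and the case rule.* By induction on $j$ and Lemma 4(5), a state forcing $P_j(\bar s)$ also forces $P_{j+1}(\bar s)$. So if the antecedent of a production axiom is forced, all the $P^i_j(\bar u_i)$ are forced for a common $j$. Then $P_{j+1}(\bar t)$ is forced.

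Now suppose the principal formula of a case rule has degree $j+1$. Lemma 4(5) supplies a production, values for its local variables, and an extended state forcing $\bar s=\bar t$, $\psi$ and all the $P^i_j(\bar u_i)$. This gives the required counter-state.

*Fixed-point axioms.* Fix a state $f$ on at most $k$ levels, and values for the parameters. Write $\psi\preceq\psi'$ if every extension of $f$ that forces $\psi$, at any values of the remaining variables, also forces $\psi'$. Induction on subformulas, using Lemma 4(1,5), shows that

$$\psi\preceq\psi'\quad\text{implies}\quad\varphi[\psi/X]\preceq\varphi[\psi'/X].$$

Hence $\varphi^0\preceq\varphi^1\preceq\cdots$. There are only finitely many states and tuples, so the sequence stabilises and $\mu\varphi\preceq\varphi^j$ for some $j$. Then $\varphi[\mu\varphi/X]\preceq\varphi^{j+1}\preceq\mu\varphi$, which gives the first axiom.

If $f$ forces $\forall\bar x.(\varphi[\psi/X]\to\psi)$, then $\varphi[\psi/X]\preceq\psi$ by Lemma 4(5). It follows that $\varphi^j\preceq\psi$ for all $j$, which gives the second axiom.

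*Schema axioms.* These are covered by Lemma 5. ∎

**Theorem 1 (Incompleteness).** *For $d\ge3$, the sequent $H_d$ has no proof of finite width in $\mathsf S_{d-2}$.*

*Proof.* Suppose it has one, and choose $k\ge2d$ so that its width is at most $k-2$. Let $f$ be a state on $\emptyset$. By Lemmas 3 and 4(5), $f$ forces (H1)–(H3).

We claim that every state on $\lambda(u)$ forces $E^*(a,u)$, by induction on the level of $u$. For $u=a$ this is a production axiom. Otherwise choose $u'$ on the previous level, and use a lift to extend the state to $\lambda(u',u)$. The extension forces $E^*(a,u')$ and $E(u',u)$, and hence $E^*(a,u)$. So does the original state, by Lemma 4(1). Taking $u=b$ shows that $f$ forces (H4).

Thus $H_d$ has a counter-state. Lemma 6 produces an infinite branch of counter-states. Along an infinitely progressing trace on this branch, the degrees never increase and decrease infinitely often. This is impossible. ∎

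**Corollary 1.** *$H_3$ has no proof of any of the kinds in Remark 1. In particular, it is unprovable in $\mathsf{CRTC}^\omega_G$, and every $\mathsf{RTC}^\omega_G$ proof of it uses infinitely many variables.*

**Corollary 2.** *Extend any of these systems by finitely many generalized quantifiers and finitely many valid axiom schemata, instantiated by substituting formulas for predicate letters. Then all but finitely many $H_d$ remain unprovable.*

*Proof.* Let $r\ge1$ bound the arities of the new quantifiers and schematic letters, and apply Theorem 1 with $d\ge r+2$. ∎

## 5 Relating the Proof Systems

We now show that the bounds on dimension and arity in Theorem 1 are exact, and that pairing removes the obstruction.

### 5.1 The Exact Threshold

We first define parity along paths in $\mathsf{RTC}_G$. Given a definable relation $R$ and a definable unary predicate $w$, let $R_t$ consist of the $R$-edges whose source has $w$-value $t$. Writing juxtaposition for composition of relations, put

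$$V_0=(R_0\cup R_1R_0^*R_1)^*,\qquad V_1=V_0R_1R_0^*.$$

Let $\Sigma_{R,w}(y,t)$ mean $V_t(a,y)$. Then $\Sigma_{R,w}$ contains $(a,0)$ and is closed under the steps

$$(x,t)\mapsto(y,t+w(x))\qquad\text{for }R(x,y).$$

It is the least definable set with these properties. Indeed, let $(W_0,W_1)$ be another, split according to $t$. By induction $W_1$ is closed under $R_0^*$. So $W_0$ is closed under $R_0\cup R_1R_0^*R_1$, and a second induction gives $V_t(a,\cdot)\subseteq W_t$.

**Theorem 2 (Threshold).** *$H_1$ and $H_2$ are provable in $\mathsf{RTC}_G$. For $d\ge3$, the sequent $H_d$ has a proof of finite width in $\mathsf S_r$ if and only if $r\ge d-1$.*

*Proof.* For $H_1$, induction gives $F_1(x)=[x\ne a]$ for all $x$ reachable from $a$. This contradicts (H2) at $b$.

Let $d\ge2$. Suppose we have formulas $\Pi_0(X),\Pi_1(X)$, for a $(d-1)$-ary predicate $X$, such that the following are provable from (H1) and (H4).

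**(P1)** If $X$ is empty, then $\Pi_0(X)$ holds and $\Pi_1(X)$ fails.

**(P2)** Let $s,t\in\mathbb F_2$, and let $Y_1,\dots,Y_{d-1}$ satisfy (H2) in dimension $d-1$. Suppose that whenever $E(x_i,y_i)$ holds for all $i$,
$$X(\bar x)+X'(\bar x)+\sum_i\big(Y_i(\bar x)+Y_i(\bar x[i:=y_i])\big)=s\,[\bar x=\bar a].$$
Then $\Pi_t(X)$ implies $\Pi_{t+s}(X')$.

For an edge $E(x,x')$, apply (P2) with $X=F_1(x,\cdot)$, $X'=F_1(x',\cdot)$, $Y_i=F_{i+1}(x,\cdot)$ and $s=[x=a]$. Starting from (P1), induction gives $\Pi_{[x\ne a]}(F_1(x,\cdot))$ for every reachable $x$. At $x=b$ this contradicts (P1). It remains to supply the $\Pi_t$.

For $d=2$, take $\Pi_t(X)=\Sigma_{E,X}(b,t)$. Property (P1) follows from induction and leastness. For (P2), leastness shows that

$$\Sigma_{E,X}(y,t)\quad\text{implies}\quad\Sigma_{E,X'}\big(y,\ t+Y_1(y)+s[y\ne a]\big).$$

The base case uses $Y_1(a)=0$. The step uses the equation in (P2) and the fact that no edge enters $a$. Now put $y=b$.

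For $d\ge3$, let $\Pi_t(X)$ say that some $E$-path $a=z_0,\dots,z_l=b$ satisfies

$$\sum_{p\in\{0,\dots,l-1\}^{d-1}}X(z_{p_1},\dots,z_{p_{d-1}})=t.$$

This is a quantifier of arity $d-1$ applied to $E,\{a\},\{b\},X$. Property (P1) is clearly valid, and (P2) is valid by the summation in Proposition 1. With $a,b$ universally quantified, both are schemata in letters of arity at most $d-1$. So $H_d$ has a proof of finite width in $\mathsf S_{d-1}$. The converse is Theorem 1. ∎

### 5.2 The Case of Pairs

**Theorem 3 (Pairs).** *Every $H_d$ is provable in $\langle\mathsf{RTC}\rangle_G$.*

*Proof.* We first choose a path. Let $T(p,q)$ mean $\exists h.\,p=\langle h,q\rangle$, and let $u\in\ell$ mean $\exists q.\,T^*(\ell,\langle u,q\rangle)$. Unfolding the first step of $T^*$ shows that $\mathit{nil}$ has no members, and that $u\in\langle h,\ell\rangle$ iff $u=h$ or $u\in\ell$. Let $R_\ell(x,y)$ mean $\langle x,y\rangle\in\ell$.

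We show by induction that for every $y$ with $E^*(a,y)$ there is an $\ell$ such that:

- $R_\ell\subseteq E$, and each element has at most one $R_\ell$-predecessor;
- $y$, and every element with an $R_\ell$-predecessor, is $R_\ell$-reachable from $a$.

For $y=a$ take $\mathit{nil}$. For a step $E(y,y')$, keep $\ell$ if $y'$ is already $R_\ell$-reachable, and otherwise add $\langle y,y'\rangle$ to it. Fix such an $\ell$ for $b$, and put $R=R_\ell$.

Predecessors under $R$ are unique, and $a$ has none. By induction and leastness, each $R$-reachable $z$ therefore has exactly one $t$ with $\Sigma_{R,w}(z,t)$. Denote it by $\int^zw$. Then $\int^aw=0$, and $\int^{z'}w=\int^zw+w(z)$ when $R(z,z')$.

Let $\bar x,\bar y$ be $(d-1)$-tuples with $E(x_i,y_i)$ for all $i$. Induction on $z$ along $R$, using (H2) and (H3), gives

$$\sum_{i<d}\Big(\int^zF_i(\bar x,\cdot)+\int^zF_i(\bar x[i:=y_i],\cdot)\Big)+F_d(\bar x,z)=[\bar x=\bar a]\,[z\ne a].$$

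Put $z=b$. The predicates $F_i'(\bar x)=\int^bF_i(\bar x,\cdot)$ then satisfy (H3) in dimension $d-1$. They also satisfy (H2), since the integral of the empty predicate is $0$. Repeating this reduces $H_d$ to $H_1$. ∎

Thus explicit induction with pairs proves sequents of the original language that no system in Remark 1 proves.

## 6 Symmetric Propositional Proofs

Polynomial-size symmetric threshold circuits are the non-uniform counterpart of fixed-point logic with counting [1], and symmetric algebraic proofs are studied in [11]. We now prove a propositional counterpart of Theorem 1.

We use supports as in [1,2,12], and a pseudo-expectation as in lower bounds for static proof systems (cf. [16]). The use of generic structures against symmetric families of formulas goes back to [23,25]. To obtain a linear exponent, we replace the grid by a high-dimensional expander.

### 6.1 Extended Cutting Planes

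A *line* is an inequality $\ell\ge0$, where $\ell$ is an affine form with integer coefficients in Boolean variables. For any form $\ell$ in earlier variables, a refutation may introduce the *extension variable* $z_\ell$, defined by $z_\ell=1\iff\ell\ge0$. Each line must be one of the following:

- an input clause, written as an inequality;
- a non-negative integer combination of any number of earlier lines;
- a *local consequence*, that is, a line true under all $0/1$ assignments that satisfy at most two given earlier lines and at most one given definition.

The last line is $-1\ge0$. Local consequences include rounding and the usual extension axioms. Cutting planes simulates resolution [10], so already this syntactic fragment simulates extended resolution, and hence Extended Frege.

An action of $\mathrm{Sym}(n)$ on the input variables extends to all forms and variables by $\pi z_\ell=z_{\pi\ell}$. A refutation is *symmetric* if its sets of lines and variables are invariant. Its *size* is the number of its lines and extension variables. Any refutation of an invariant formula can be made symmetric at the cost of a factor $n!$.

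**Theorem 4 (Symmetric Lower Bound).** *For infinitely many $n$ there is a $\mathrm{Sym}(n)$-invariant CNF $\Phi_n$ of size $n^{O(1)}$ with an Extended Frege refutation of size $n^{O(1)}$, such that every extended cutting planes refutation of $\Phi_n$ contains a line or variable with an orbit of size $2^{\Omega(n)}$. In particular, its symmetric refutations have size $2^{\Omega(n)}$.*

We use the existence of bounded-degree cosystolic expanders [21,14] in the following form. There are constants $D$ and $0<\varepsilon\le1$, and connected pure two-dimensional simplicial complexes with arbitrarily large numbers $N$ of vertices, in which each vertex lies in at most $D$ triangles and:

- every $2$-coboundary $\beta$ is $\delta\zeta$ for some $\zeta$ with $|\zeta|\le|\beta|/\varepsilon$;
- every $1$-cocycle $\zeta$ with $|\zeta|<\varepsilon N$ is $\delta y$ for some $y$ with $|y|\le|\zeta|/\varepsilon$.

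Cochains are over $\mathbb F_2$, and $|\cdot|$ is Hamming weight.

Fix such a complex, with $N$ large, and a vertex $o$. In this section $I$ is the set of triangles, $I(p)$ is the set of triangles containing a vertex or edge $p$, and $n=2|I|=\Theta(N)$.

The variables of $\Phi_n$ are $C_{\sigma,i}$ for $\sigma\in I$ and $i\in[n]$, and $R_{e,\iota}$ for edges $e$ and maps $\iota:I(e)\to[n]$. The group $\mathrm{Sym}(n)$ acts on the indices from $[n]$. The clauses are $\bigvee_iC_{\sigma,i}$ for each $\sigma$, together with the clauses expressing

$$\Big(\bigwedge_{\sigma\in I(p)}C_{\sigma,\iota(\sigma)}\Big)\to\sum_{e\ni p}R_{e,\iota|I(e)}\equiv[p=o]\pmod 2 \tag{$*$}$$

for each vertex $p$ and map $\iota:I(p)\to[n]$.

For the short refutation, define the least $i$ with $C_{\sigma,i}$ for each $\sigma$, and then define the resulting bit on each edge. A case analysis over at most $n^D$ choices at each vertex derives the Tseitin formula of the underlying graph. That formula has a polynomial-size Frege refutation [27].

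### 6.2 States on an Expander

Put $U=I\times\mathbb F_2$, and let $\lambda:U\to I$ be the projection. The group $G=\mathbb F_2^I$ acts by $g(\sigma,t)=(\sigma,t+g(\sigma))$.

**Lemma 7.** *Let $k=\lfloor\varepsilon^2N/20\rfloor$. For each $S\subseteq I$ with $|S|\le k$ there is a non-empty $G$-set of states, with equivariant restriction maps. A state $f$ on $S$ gives a value $f[e]\in\mathbb F_2$ to each edge with $I(e)\subseteq S$, compatibly with restriction. Moreover:*

1. *restriction maps are onto;*
2. *two states on $T$ that agree on $S\subseteq T$ differ by some $g$ supported on $T\setminus S$;*
3. *$(gf)[e]=f[e]+\sum_{\sigma\in I(e)}g(\sigma)$;*
4. *$\sum_{e\ni p}f[e]=[p=o]$ whenever $I(p)\subseteq S$.*

*Proof.* A $1$-cocycle $\zeta$ with $|\zeta|<\varepsilon N/2$ is $\delta y$ for a unique $y$ with $|y|<N/2$. Put $\chi(\zeta)=y(o)$. The map $\chi$ is additive on any family of cocycles of total weight below $\varepsilon N/2$, because the sum of their preimages has weight below $N/2$.

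For each $2$-coboundary $\beta$, fix $\zeta_\beta$ with $\delta\zeta_\beta=\beta$ and $|\zeta_\beta|\le|\beta|/\varepsilon$. Let $B_S$ be the space of $2$-coboundaries supported on $S$. For $\beta,\beta'\in B_S$ put

$$\kappa(\beta,\beta')=\chi(\zeta_\beta+\zeta_{\beta'}+\zeta_{\beta+\beta'}).$$

Then $\kappa$ is symmetric and $\kappa(\beta,0)=\kappa(\beta,\beta)=0$. Since $6k/\varepsilon<\varepsilon N/2$, additivity gives

$$\kappa(\beta,\beta')+\kappa(\beta+\beta',\beta'')=\chi(\zeta_\beta+\zeta_{\beta'}+\zeta_{\beta''}+\zeta_{\beta+\beta'+\beta''}),$$

which is symmetric in its three arguments. Hence $B_S\times\mathbb F_2$ is an $\mathbb F_2$-vector space under

$$(\beta,t)+(\beta',t')=(\beta+\beta',\ t+t'+\kappa(\beta,\beta')).$$

A *state on $S$* is a linear functional $f$ on this space with $f(0,1)=1$. Define

$$(gf)(\beta,t)=f(\beta,t)+\sum_\sigma g(\sigma)\beta(\sigma),\qquad f[e]=f\big(\delta e,\ \chi(e+\zeta_{\delta e})\big).$$

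Existence and property 1 hold because linear functionals extend, and 3 is immediate.

For 2, the difference of the two states is a functional on $B_T/B_S$. This quotient embeds in $\mathbb F_2^{T\setminus S}$, so the functional is given by some $g$ supported there.

For 4, we have $\sum_{e\ni p}e=\delta p$ and $\sum_{e\ni p}\delta e=0$. All weights involved are bounded in terms of $D$ and $\varepsilon$. By additivity of $\chi$, the vectors $(\delta e,\chi(e+\zeta_{\delta e}))$ with $e\ni p$ therefore sum to $(0,\chi(\delta p))=(0,[p=o])$. ∎

### 6.3 The Lower Bound

*Proof of Theorem 4.* Put $s=\lfloor k/5\rfloor=\Theta(n)$. Suppose that all lines and variables of some refutation have orbits smaller than $\binom ns$. Close the refutation under $\mathrm{Sym}(n)$. We derive a contradiction, which suffices because $\binom ns\ge2^s$.

**Supports.** A set $A\subseteq[n]$ *supports* an object if every permutation fixing $A$ pointwise fixes the object. We use the following fact [13, Theorem 5.2B]. For large $n$ and $s\le n/4$, a subgroup of $\mathrm{Sym}(n)$ of index below $\binom ns$ contains all even permutations that fix some set of fewer than $s$ points.

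We claim that every variable and line has a support of size below $s$. This is clear for input variables. Suppose it holds for the variables of a form $\ell$ that is a line or defines an extension variable, and take $A$ from the quoted fact for the stabiliser of $\ell$. Let $\tau$ be a transposition outside $A$ and $z$ a variable of $\ell$. Choose a transposition $\tau'$ outside $A$ and outside a small support of $z$. Then $\tau\tau'$ fixes $\ell$ and sends $z$ to $\tau z$. So $z$ and $\tau z$ have the same coefficient, and $A$ supports $\ell$.

The intersection of two supports of size below $n/2$ is a support. Each of our objects therefore has a least such support, denoted $\mathrm{sp}$, and $\mathrm{sp}(\pi z)=\pi\,\mathrm{sp}(z)$.

**Values.** A *position on $A$*, where $|A|\le k$, is a pair $(h,f)$ of an injection $h:A\to U$ and a state on $\lambda h(A)$. For $A\supseteq\mathrm{sp}(z)$ we define a bit $z(h,f)$ by recursion on definitions. It will depend only on the restriction of the position to $\mathrm{sp}(z)$, and will satisfy

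$$z(gh,gf)=z(h,f)=(\pi z)(h\pi^{-1},f). \tag{$**$}$$

Put $C_{\sigma,i}(h,f)=[\lambda h(i)=\sigma]$. If $h(\iota(\sigma))$ has the form $(\sigma,t_\sigma)$ for all $\sigma\in I(e)$, put $R_{e,\iota}(h,f)=f[e]+\sum_\sigma t_\sigma\bmod2$. Otherwise put $R_{e,\iota}(h,f)=0$. Then $(**)$ holds by Lemma 7(3).

Now let $(h,f)$ be a position on $A$ with $|A|\le4s$. Choose an extension $f_T$ of $f$ to each $T\supseteq\lambda h(A)$ of size at most $k$. Each bijection $H:[n]\to U$ extending $h$ gives a $0/1$ assignment to the variables already treated:

$$\mathrm{val}_H(z)=z\big(H|W,\ f_{\lambda H(W)}\big),\qquad W=A\cup\mathrm{sp}(z).$$

Let $\mathbb E_{h,f}(\ell)$ be the average of $\mathrm{val}_H(\ell)$ over all such $H$. It is linear in $\ell$ and has three further properties.

*(i) It does not depend on the chosen extensions.* More generally, take any $W\supseteq A\cup\mathrm{sp}(z)$ with $|W|\le k$. Consider the injections $h':W\to U$ that extend $h$ and have a given projection $\lambda h'$. By Lemma 7(2), two extensions of $f$ to $\lambda h'(W)$ differ by a $g$ that permutes these injections. By $(**)$, the sum of $z(h',f')$ over them is the same for every extension $f'$. So $\mathbb E_{h,f}(z)$ can be computed by averaging over the injections on $W$, using any extensions of $f$ that depend only on $\lambda h'$.

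*(ii) If $A\subseteq A'$ and $|A'|\le4s$, then $\mathbb E_{h,f}(\ell)$ is the average of $\mathbb E_{h',f_{\lambda h'(A')}}(\ell)$ over the injections $h'$ on $A'$ that extend $h$.* This is (i), applied to each variable $z$ with $W=A'\cup\mathrm{sp}(z)$.

*(iii) If $A\supseteq\mathrm{sp}(\ell)$, then $\mathbb E_{h,f}(\ell)=\mathrm{val}_H(\ell)$ for every $H$, and this number depends only on the restriction of the position to $\mathrm{sp}(\ell)$.* For $\pi$ fixing $A$ pointwise, $(**)$ gives $\mathrm{val}_{H\pi}(\ell)=\mathrm{val}_H(\pi\ell)=\mathrm{val}_H(\ell)$. This proves the first part. For the second, fix $H$, and give the restricted position the extensions $f_{T\cup\lambda h(A)}|T$ at the sets $T$ that this $H$ uses. The assignment $\mathrm{val}_H$ is then unchanged.

We complete the recursion by putting $z_\ell(h,f)=[\mathbb E_{h_0,f_0}(\ell)\ge0]$, where $(h_0,f_0)$ is the restriction of $(h,f)$ to $\mathrm{sp}(\ell)$. By (i), property $(**)$ passes to $z_\ell$.

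**Soundness.** Call a line $\ell\ge0$ *good* if $\mathbb E_{h,f}(\ell)\ge0$ at all positions on $\mathrm{sp}(\ell)$. By (iii) and Lemma 7(1), we may instead test the positions on any one set $A\supseteq\mathrm{sp}(\ell)$ with $|A|\le4s$. By (ii), a good line also has non-negative expectation at every position on any set of size at most $s$. We show that every line is good.

- The clause $\bigvee_iC_{\sigma,i}$ holds under every $\mathrm{val}_H$, since $H$ is onto.
- For a clause of $(*)$, take $A$ to be the range of $\iota$. If the antecedent holds, the sum is $\sum_{e\ni p}f[e]$ modulo $2$, because each $t_\sigma$ occurs twice. Now apply Lemma 7(4).
- A non-negative combination of good lines is good, by linearity of $\mathbb E_{h,f}$.
- For a local consequence, let $A$ be the union of the supports of the conclusion, the premises and the extension variable concerned. By (iii), $\mathrm{val}_H$ is a $0/1$ assignment that satisfies the premises and the definition. So it satisfies the conclusion.

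The line $-1\ge0$ is not good, a contradiction. ∎

## 7 Conclusions and Future Work

Explicit induction and cyclic proof share a limitation that no auxiliary inductive definition removes. They can reason about the elements reachable from a point, but cannot in general fix one path and reason about it as a whole. The table summarises which handshake sequents each system proves.

| System | $H_d$ is provable for |
|---|---|
| $\mathsf{RTC}_G$ and $\mathsf{CRTC}^\omega_G$, with operators of any arities | $d\le2$ |
| $\mathsf S_r$, proofs of finite width | $d\le r+1$ |
| $\langle\mathsf{RTC}\rangle_G$ | all $d$ |
| $\mathsf{RTC}^\omega_G$, unrestricted (by completeness [9]) | all $d$ |

Several questions remain. The proof of Theorem 3 uses pairs only to name a path. A rule that introduces a fresh relation symbol for a path would serve the same purpose, and its strength and its value in proof search deserve study.

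We also do not know whether the discrete Brouwer theorem on products of graphs is provable without pairs. Its obstruction is an integer, whereas our construction relies on working modulo $2$.

Finally, Theorem 4 gives no lower bound for Extended Frege without symmetry, where the formulas $\Phi_n$ are easy. It would be interesting to know for which smaller symmetry groups the bound survives.
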